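\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\allone}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Paley}{Paley}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Integral similarity classes of strongly regular graphs]{The integral similarity classes of the Peisert graphs and other strongly regular graphs}
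\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical groups of the Peisert graphs $P^*(q)$ were determined by Sin. We determine, for every $q$, a finer invariant: the similarity class of the adjacency matrix over $\Z$. It is represented by an explicit direct sum of one $3\times3$ block and some $2\times2$ blocks. We give a closed formula for the multiplicities and show that their generating function is not algebraic. The normal form comes from a classification that covers all strongly regular graphs. Unless the graph is a conference graph, the Smith normal forms of the generalized adjacency matrices are a complete set of invariants for similarity over $\Z$. For conference graphs of order $v$, a complete set consists of the critical group and one ideal class, and the ideal class can be omitted if $v$ has at most one prime divisor congruent to $1$ modulo $4$.
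\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a connected $k$-regular graph on $v$ vertices with adjacency matrix $A$, and write $I$ and $J$ for the identity and all-ones matrices. The matrices $aA+bI+cJ$ with $a,b,c\in\Z$ are the \emph{generalized adjacency matrices} of $\Gamma$. One of them is the Laplacian $L=kI-A$, and the torsion subgroup $K(\Gamma)$ of $\Z^v/L\Z^v$ is the \emph{critical group}. This group is read from the Smith normal form, so it describes $L$ up to independent changes of basis in the domain and the codomain. If the same basis must be used in both, we get the finer relation of \emph{similarity over $\Z$}. For general matrices this relation cannot even be tested one prime at a time.

For strongly regular graphs, Brouwer and van Eijl \cite{BvE} studied the $p$-ranks of these matrices, and Ducey et al.\ \cite{Ducey} studied what the parameters imply about the critical group. The critical groups of the Paley graphs were computed by Chandler, Sin and Xiang \cite{CSX}, those of the Peisert graphs $P^*(q)$ by Sin \cite{Sin}, and those of the van Lint--Schrijver graphs by Pantangi \cite{Pantangi}. Sin's theorem gives the elementary divisors of each of about $q/4$ blocks of $L$, and he left open the description of the generating function for their multiplicities. For $q=p^2$ he also proved that the adjacency matrices of $P^*(q)$ and $\Paley(q)$ are similar locally at every prime, and deduced that corresponding generalized adjacency matrices have equal Smith normal forms. Nebe \cite{Nebe} then showed that these two adjacency matrices are similar over $\Z$. She used a local-global principle for diagonalizable matrices with rational eigenvalues whose eigenprojections satisfy an extra hypothesis.

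Our first aim is to strengthen Sin's determination of the critical group to a normal form under similarity over $\Z$, for every $q$ (Theorem~\ref{normalform}). It gives the cokernels of all the generalized adjacency matrices of $P^*(q)$ at once. Starting from Sin's description of the blocks, we find the multiplicities in closed form (Theorem~\ref{mult}). Their generating function, whose analogue for the Paley graphs is rational, is not even algebraic (Corollary~\ref{transc}).

Our second aim is to solve the similarity problem for all strongly regular graphs, with no assumption on automorphisms (Theorem~\ref{global}). If the graphs are not conference graphs, their adjacency matrices are similar over $\Z$ if and only if corresponding generalized adjacency matrices have equal Smith normal forms. For two conference graphs of order $v$, the adjacency matrices are similar over $\Z$ if and only if the critical groups are isomorphic and the Steinitz classes, defined in \S\ref{confsec}, are equal. The second condition follows from the first unless $v$ has two distinct prime divisors congruent to $1$ modulo $4$. In particular, the critical group is a complete invariant for conference graphs of a given prime power order. We do not decide whether the second condition follows from the first for every $v$.

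Several tools are borrowed. The invariants of \S\ref{localsec} are modelled on those used to classify vectors in local quadratic lattices up to isometry \cite{James,JR}. The decomposition of lattices over quadratic orders and their ideal class invariant go back to Borevich and Faddeev \cite{BF}. The passage from local to global similarity through determinants of automorphisms is the method of Jacobinski \cite{Jacobinski} and Nebe \cite{Nebe}. Transfer matrices were used to count carries in \cite{CSX,Pantangi}.

\section{Definitions and notation}
\subsection{Strongly regular graphs}
We refer to \cite[Ch.~9]{BH} for the following facts. Imprimitive strongly regular graphs are determined by their spectra, so we assume throughout that our graphs and their complements are connected. If $\Gamma$ has parameters $(v,k,\lambda,\mu)$, then $A$ has three distinct eigenvalues $k$, $\theta$, $\tau$ with multiplicities $1$, $f$, $g$. We label them so that $f\ge g$. We have $\mu\ne0$ and
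\begin{equation}\label{srg}
(A-\theta I)(A-\tau I)=\mu J.
\end{equation}
If $f>g$, then $\theta$ and $\tau$ are integers. If $f=g$, then $\Gamma$ is a \emph{conference graph}, with parameters $(4\mu+1,2\mu,\mu-1,\mu)$.

We write $[x]$ for the standard basis vector of a vertex $x$, $\allone$ for the all-ones vector and $\langle\ ,\ \rangle$ for the standard bilinear form. Put $S=2A+I-J$. For a conference graph, $S\allone=0$ and $S^2=vI-J$. Objects attached to a second graph $\Gamma'$ carry a prime.

\subsection{The Peisert graphs}
Let $p\equiv3\pmod4$ be prime, $q=p^{2t}$ with $t\ge1$, and $\beta$ a generator of $\F_q^\times$. In the graph $P^*(q)$ of \cite{Peisert}, two elements of $\F_q$ are adjacent when their difference is $\beta^i$ with $i\equiv0$ or $1\pmod4$. Both $P^*(q)$ and $\Paley(q)$ are conference graphs.

\subsection{Equivalence and similarity}
Two $v\times v$ matrices $X$, $X'$ over a principal ideal domain $R$ are \emph{equivalent} if $X'=CXD$ with $C,D\in\GL_v(R)$, that is, if they have the same Smith normal form. They are \emph{similar} if one can take $D=C^{-1}$. For graphs with the same parameters, (\ref{srg}) shows that a similarity from $A$ to $A'$ commutes with $J$. As observed in \cite[\S5]{Sin}, it therefore carries $aA+bI+cJ$ to $aA'+bI+cJ$.

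In \S\ref{localsec} and \S\ref{confsec}, $\ell$ is any prime, $R=\Z_\ell$ is the ring of $\ell$-adic integers, $M=R^v$, and $|\ell|_\ell=\ell^{-1}$. We write $n_+=\max(n,0)$.

\section{Local similarity when the eigenvalues are integers}\label{localsec}

\begin{theorem}\label{local}
Let $\Gamma$ and $\Gamma'$ be strongly regular graphs with the same parameters and with integer eigenvalues. Suppose that $a(A-\theta I)+cJ$ and $a(A'-\theta I)+cJ$ are equivalent over $\Z_\ell$ for all $a,c\in\Z$. Then $A$ and $A'$ are similar over $\Z_\ell$.
\end{theorem}

We shall reduce the problem to one about a vector and a linear functional, extract invariants of this pair from the Smith normal forms, and show that these invariants are complete.

Let $W\subset\Q_\ell^v$ be the sum of the $k$- and $\tau$-eigenspaces. The orthogonal projection onto $W$ is
\begin{equation}\label{proj}
E=\frac1{\tau-\theta}\Bigl(A-\theta I-\frac{k-\tau}{v}J\Bigr).
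\end{equation}
Put $P=M\cap W$, $Q=EM$ and $u=\allone$, and let $\phi$ be the functional $\langle\allone,\cdot\rangle$ on $W$.

\begin{lemma}\label{glue}
If a linear isomorphism $\gamma:W\to W'$ satisfies $\gamma P=P'$, $\gamma Q=Q'$, $\gamma u=u'$ and $\phi'\gamma=\phi$, then $A$ and $A'$ are similar over $R$.
\end{lemma}
\begin{proof}
The module $Y=(I-E)M$ is free of rank $f$. The rule $\pi((I-E)m)=Em+P$ defines a surjection $\pi:Y\to Q/P$, and
\[
M=\{y+x\mid y\in Y,\ x\in Q,\ \pi(y)=x+P\}.
\]
Lifts to $Y$ of a minimal generating set of $Q/P$ are independent modulo $\ell$, and can be completed to a basis by elements of $\ker\pi$. Do the same in $Y'$, using the image of the generating set under the isomorphism $\bar\gamma:Q/P\to Q'/P'$. Matching the bases gives an isomorphism $\gamma_1:Y\to Y'$ with $\pi'\gamma_1=\bar\gamma\pi$. Then $\gamma_1\oplus\gamma$ maps $M$ onto $M'$. It also matches the eigenspaces, since the $\tau$-eigenspace is $\ker\phi$.
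\end{proof}

Since $M$ is unimodular, $P$ and $Q$ are dual lattices in $W$. Take a Jordan splitting \cite[\S91]{OM}, that is, an orthogonal decomposition $P=\bigoplus_{j}P_j$ in which the form on $P_j$ is $\ell^j$ times a unimodular form. Here $j\in\Z$ and almost all $P_j$ are zero. Then $Q=\bigoplus_j\ell^{-j}P_j$. Components of vectors and functionals in this decomposition will be denoted by subscripts.

Let $h_j$ be the largest $h$ with $u_j\in\ell^hP_j$, with $h_j=\infty$ if $u_j=0$. Then $\phi(P_j)=\ell^{h_j+j}R$. For $m\in\Z$ define
\begin{gather}
\alpha_m=\min_j\bigl(h_j+(j-m)_+\bigr),\qquad \nu_m=\sum_{j>m}\phi(u_j),\notag\\
\rho_m=2\alpha_m+m=\min_j\bigl(2h_j+j+|j-m|\bigr).\label{rho}
\end{gather}

\begin{lemma}\label{invariants}
The parameters and the $R$-equivalence classes of the matrices $a(A-\theta I)+cJ$ determine, for every $m\in\Z$, the rank of $P_m$, the integer $\rho_m$, and $\nu_m$ modulo $\ell^{\rho_m}$.
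\end{lemma}
\begin{proof}
Let $c\in\Q$ and $X=\ell^m(E+cJ)$. By (\ref{proj}), $X$ is a known rational multiple of one of the given matrices, so the index $[M+XM:M]$ is known. Since $XM\subset W$, this index equals $[\Lambda_c:P]$, where
\[
\Lambda_c=P+XM=\{x+y+c\phi(y)u\mid x\in P,\ y\in\ell^mQ\}.
\]
For $c=0$ we have $\Lambda_0=\bigoplus_j\ell^{-(j-m)_+}P_j$. Thus we know $\sum_j(j-m)_+\rank P_j$ for all $m$, and second differences give the ranks.

For $z\in\Lambda_0$ put $z^+=\sum_{j>m}z_j$. Then $z^+\in\ell^mQ$ and $z-z^+\in P$. Hence the decompositions $z=x+y$ with $x\in P$, $y\in\ell^mQ$ are those with $y\in z^++(P\cap\ell^mQ)$. Also
\[
\phi(P\cap\ell^mQ)=\sum_j\ell^{h_j+\max(j,m)}R=\ell^{\alpha_m+m}R.
\]
Therefore
\[
\Lambda_c=\{z+c\phi(z^+)u\mid z\in\Lambda_0\}+c\,\ell^{\alpha_m+m}Ru.
\]
So $\Lambda_c$ and $\Lambda_0$ have the same image in $W/\Q_\ell u$. Their intersections with the line $\Q_\ell u$ are
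\[
\ell^{-\alpha_m}\bigl((1+c\nu_m)R+c\,\ell^{\rho_m}R\bigr)u
\qquad\text{and}\qquad \ell^{-\alpha_m}Ru
\]
respectively. Taking $c=-1/s$ with $s\in\Q^\times$, we obtain
\[
|s|_\ell\,\frac{[\Lambda_c:P]}{[\Lambda_0:P]}=\max\bigl(|s-\nu_m|_\ell,\ \ell^{-\rho_m}\bigr).
\]
As $\Q^\times$ is dense in $\Q_\ell$, this known function of $s$ has minimum $\ell^{-\rho_m}$. The minimum is attained exactly when $s\equiv\nu_m\pmod{\ell^{\rho_m}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{invariants} we may identify each $P_j'$ with $P_j$ as an $R$-module, so that $W'=W$, $P'=P$ and $Q'=Q$. The bilinear forms play no further role. Let $G$ be the stabilizer of $P$ and $Q$ in $\GL(W)$. It acts on pairs consisting of a vector and a functional by $\gamma(x,\xi)=(\gamma x,\xi\gamma^{-1})$. By Lemma~\ref{glue} it suffices to show that $(u,\phi)$ and $(u',\phi')$ lie in one orbit.

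The two graphs have the same sequence $(\rho_m)$. By (\ref{rho}), $\rho_{m+1}=\rho_m\pm1$, and $\rho_m\to\infty$ as $|m|\to\infty$. Call $j$ \emph{critical} if $\rho_{j-1}=\rho_{j+1}=\rho_j+1$. For $i\ne j$ we have $\rho_j\le\rho_i+|i-j|$, or equivalently
\begin{equation}\label{lip}
\alpha_j\le\alpha_i+(i-j)_+.
\end{equation}
If $j$ is critical, the inequality is strict for every $i\neq j$. In that case the minimum defining $\alpha_j$ cannot be attained at $i\ne j$, because $h_i\ge\alpha_i$, and so $h_j=\alpha_j$. If $j$ is not critical, then following $\rho$ downwards from $j$ leads to a critical $i$ for which (\ref{lip}) is an equality.

Call a pair $(x,\xi)$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(a)] $x_j\in\ell^{\alpha_j}P_j$ and $\xi(P_j)\subseteq\ell^{\alpha_j+j}R$ for all $j$, and for critical $j$ neither exponent can be increased.
\item[(b)] $\xi(x)=v$, and $\sum_{j>m}\xi(x_j)\equiv\nu_m\pmod{\ell^{\rho_m}}$ for all $m$.
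\end{itemize}
Both of our pairs are admissible.

Let $i\ne j$, and let $\psi:P_i\to\ell^{(i-j)_+}P_j$ be $R$-linear, extended by zero on the other components. Then $\psi$ preserves $P$ and $Q$ and $\psi^2=0$, so $1+\psi\in G$. We call this element a \emph{move from $i$ to $j$}. It replaces $x_j$ by $x_j+\psi x_i$ and $\xi_i$ by $\xi_i-\xi_j\psi$, and leaves the other components alone. For an admissible pair,
\[
\psi x_i\in\ell^{\alpha_i+(i-j)_+}P_j,\qquad
\xi_j\psi(P_i)\subseteq\ell^{\alpha_j+(j-i)_++i}R.
\]
So (\ref{lip}), with its strict form at critical indices, shows that the move preserves (a). The move adds $\epsilon=\xi_j\psi x_i$ to $\xi(x_j)$ and subtracts it from $\xi(x_i)$. We have $\epsilon\in\ell^{\sigma}R$, where
\[
\sigma=\sigma(i,j)=\alpha_i+\alpha_j+\max(i,j)=\tfrac12(\rho_i+\rho_j+|i-j|).
\]
The partial sum in (b) changes only for $m$ between $i$ and $j$, and there $\rho_m\le\sigma$. So the move preserves (b) too.

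Let $j$ be noncritical, and choose a critical $i$ with equality in (\ref{lip}). By (a), $x_i$ is $\ell^{\alpha_i}$ times a primitive vector, so a move from $i$ to $j$ makes $x_j=0$. Next, $\xi(\ell^{(j-i)_+}P_i)=\ell^{\alpha_j+j}R$, so a move from $j$ to $i$ makes $\xi_j=0$. No other noncritical component has changed. We may therefore assume that both pairs are supported on the critical indices.

Let $i<j$ be consecutive critical indices. Between them $\rho$ rises and then falls, so $\rho_m=\sigma(i,j)$ for some $m$ with $i<m<j$. By (b), the values of $\sum_{n>i}\xi(x_n)$ for the two pairs agree modulo $\ell^{\sigma(i,j)}$. By (a), a move from $i$ to $j$ can have any $\epsilon\in\ell^{\sigma(i,j)}R$, so we can make these values equal. This affects neither the support nor the partial sums at other critical indices. Doing so for all consecutive $i<j$ and using $\xi(x)=v$, we arrange that $\xi(x_j)$ is the same for both pairs, for every $j$.

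Finally, for critical $j$ write $x_j=\ell^{\alpha_j}y$ and $\xi_j=\ell^{\alpha_j+j}\eta$ with $y$ and $\eta$ primitive. There is a basis of $P_j$, beginning with $y$, on which $\eta$ takes the values $(\eta(y),0,\dots,0)$ if $\eta(y)$ is a unit, and $(\eta(y),1,0,\dots,0)$ otherwise. Since $\eta(y)$ is the same for both pairs, an element of $\prod_j\GL(P_j)\le G$ carries one pair to the other.
\end{proof}

\section{Local similarity of conference graphs}\label{confsec}
In this section $\Gamma$ is a conference graph, and its order $v=4\mu+1$ need not be a square. If $\ell\mid v$, let $\ell^e$ be the exact power of $\ell$ dividing $v$. Put
\begin{equation}\label{blocks}
B=\begin{bmatrix}0&2\mu&0\\1&\mu-1&\mu\\0&\mu&\mu\end{bmatrix},\qquad
D_j=\begin{bmatrix}0&v\ell^{-j}\\ \ell^j&0\end{bmatrix}\quad(0\le 2j\le e).
\end{equation}
The next lemma is a local case of the theory in \cite{BF}. We include the short proof.

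\begin{lemma}\label{quadratic}
Let $\ell\mid v$. A square matrix $X$ over $R$ with $X^2=vI$ and $\tr X=0$ is similar over $R$ to a direct sum of matrices $D_j$.
\end{lemma}
\begin{proof}
Write $X=\ell^jX_1$ with $X_1$ integral and nonzero modulo $\ell$. Then $X_1^2=v_1I$ with $v_1=v\ell^{-2j}\in R$. If $v_1$ is a unit, then $R[x]/(x^2-v_1)$ is a discrete valuation ring or $R\times R$, since $\ell$ is odd. The underlying module is free over this ring, by the trace condition in the second case. So $X$ is similar to a sum of copies of $D_j$.

Otherwise choose a vector $y$ and an $R$-valued functional $\eta$ such that $\eta(X_1y)$ is a unit. The values of $\eta$ and $\eta X_1$ on $y$ and $X_1y$ form a matrix with unit determinant $v_1\eta(y)^2-\eta(X_1y)^2$. Hence $Ry\oplus RX_1y$, on which $X$ acts as $D_j$, has the invariant complement $\ker\eta\cap\ker\eta X_1$. Now use induction.
\end{proof}

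\begin{theorem}\label{conf}
Let $\Gamma$ be a conference graph of order $v$.
\begin{enumerate}
\item[(i)] If $\ell\nmid v$, the similarity class of $A$ over $\Z_\ell$ depends only on $v$.
\item[(ii)] If $\ell\mid v$, there are integers $n_j\ge0$ $(0\le2j\le e)$ such that $A$ is similar over $\Z_\ell$ to the direct sum of $B$ and $n_j$ copies of each $\frac12(D_j-I)$. They are determined by $K(\Gamma)$, whose Sylow $\ell$-subgroup is
\[
\bigoplus_j(\Z/\ell^j\Z\oplus\Z/\ell^{e-j}\Z)^{n_j}.
\]
\item[(iii)] If $\ell\mid v$ and $\ell\equiv3\pmod4$, then $e$ is even and $n_{e/2}>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $M=R\allone\oplus(M\cap\allone^\perp)$. The second summand is a module over $R[x]/(x^2+x-\mu)$, with $x$ acting as $A$. This ring has unit discriminant $v$, so it is a discrete valuation ring or $R\times R$. Since $f=g$, the module is free of rank $f$.

(ii) Fix a vertex $o$. The vectors $[o]$, $A[o]$ and $\allone-[o]-A[o]$ are mutually orthogonal, and their norms $1$, $2\mu$, $2\mu$ are units. They span an $A$-invariant submodule $M_0$ on which $A$ has matrix $B$. So $M=M_0\oplus U$, where $U=M\cap M_0^\perp$ is invariant. On $U$ we have $J=0$, $A=\frac12(S-I)$ and $S^2=vI$. The eigenvalues of $B$ are $k,\theta,\tau$, so $S$ has trace zero on $U$, and Lemma~\ref{quadratic} applies.

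The singular matrix $kI-B$ has a $2\times2$ minor equal to the unit $\mu$, so its cokernel over $R$ is torsion-free. On $U$ we have $2L=S(S-I)$, and $S-I$ is invertible because $S^2-I=4\mu I$. So $L$ has the same elementary divisors on $U$ as $S$.

(iii) Suppose that $2j<e$ whenever $n_j>0$. Let $y$ and $y'$ be the second basis vectors of blocks $D_j$ and $D_{j'}$, possibly the same block. Then
\[
v\langle y,y'\rangle=\langle Sy,Sy'\rangle\in\ell^{2e-j-j'}R\subseteq\ell^{e+1}R.
\]
So the nondegenerate space $U/\ell U$, of dimension $2(2\mu-1)$, has a totally isotropic subspace of half its dimension. Its determinant is therefore $(-1)^{2\mu-1}=-1$ up to squares. But $M$ and $M_0$ have square determinants. Hence $\ell\equiv1\pmod4$.
\end{proof}

We now define the one global invariant that we need. Let $F=\Q[x]/(x^2-v)$, which is a real quadratic field or $\Q\times\Q$, and let $N=\Z^v\cap\allone^\perp$. With $x$ acting as $S$, the space $\Q N$ is a free $F$-module of rank $f$. For $\ell\mid v$ let $j(\ell)$ be the largest $j$ with $n_j>0$. Let $\OO$ be the order of $F$ with discriminant
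\[
\Delta=v\prod_{\ell\mid v}\ell^{-2j(\ell)}.
\]
Thus $\OO_\ell=R[\ell^{-j(\ell)}x]$ for $\ell\mid v$, and $\OO_\ell$ is maximal otherwise. By Theorem~\ref{conf}, $\OO$ is determined by $v$ and $K(\Gamma)$, and every prime divisor of $\Delta$ is congruent to $1$ modulo $4$.

For $\ell\mid v$, the module $M_0\cap\allone^\perp$ has basis $S[o]$, $S^2[o]=v[o]-\allone$, so it is isomorphic to the order $R[x]$ of $F\otimes\Q_\ell$. A block $D_j$ gives a module isomorphic to $R[\ell^{-j}x]$. Hence, for every $\ell$, the module $N\otimes\Z_\ell$ is isomorphic to a direct sum of $f$ suborders of $\OO_\ell$, at least one of which is $\OO_\ell$. Let $\mathfrak a(\Gamma)$ be the $\Z$-span in $\bigwedge_F^f\Q N\cong F$ of the products $y_1\wedge\dots\wedge y_f$ with $y_i\in N$. It follows that $\mathfrak a(\Gamma)$ is a locally principal fractional ideal of $\OO$.

\begin{definition}
The \emph{Steinitz class} of $\Gamma$ is the class of $\mathfrak a(\Gamma)$ in $\Pic(\OO)$.
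\end{definition}

\section{Similarity over the integers}

\begin{theorem}\label{global}
Let $\Gamma$ and $\Gamma'$ be strongly regular graphs on $v$ vertices.
\begin{enumerate}
\item[(i)] Suppose that $\Gamma$ is not a conference graph. Then $A$ and $A'$ are similar over $\Z$ if and only if $aA+bI+cJ$ and $aA'+bI+cJ$ have the same Smith normal form for all $a,b,c\in\Z$.
\item[(ii)] Suppose that both are conference graphs. Then $A$ and $A'$ are similar over $\Z$ if and only if $K(\Gamma)\cong K(\Gamma')$ and the Steinitz classes are equal.
\item[(iii)] Let $w$ be the number of distinct primes $\ell\equiv1\pmod4$ dividing $v$. The adjacency matrices of the conference graphs of order $v$ with a given critical group lie in at most $\max(1,2^{w-1})$ similarity classes over $\Z$.
\end{enumerate}
\end{theorem}

We record one consequence first. It follows from (iii) and Theorem~\ref{conf}, since $\sum_jn_j=(v-3)/2$ and the $\ell$-rank of $L$ is $n_0+2$.

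\begin{corollary}\label{primepower}
Two conference graphs of the same prime power order $\ell^e$ have adjacency matrices similar over $\Z$ if and only if their critical groups are isomorphic. For $e=1$ this always holds. For $e=2$ it holds if and only if the Laplacians have the same $\ell$-rank.\qed
\end{corollary}

For the proof of the theorem, let $\mathcal C$ be the algebra of rational matrices commuting with $A$, and let $Z=\Q[A]$ be its centre. Then $\mathcal C$ is a product of full matrix algebras over number fields. The determinants in these factors define a surjection $\nr:\mathcal C^\times\to Z^\times$, which records the determinants on the three eigenspaces. A hat will denote the tensor product with $\widehat\Z=\prod_\ell\Z_\ell$. Let $\UU_\ell$ be the centralizer of $A$ in $\GL_v(\Z_\ell)$, so that $\UU=\prod_\ell\UU_\ell$ is an open subgroup of $\widehat{\mathcal C}^\times$. We use the strong approximation theorem for $\mathrm{SL}_n$ over number fields \cite[Theorem~7.12]{PR} in the following form: the kernel of $\nr$ in $\mathcal C^\times$ is dense in its kernel in $\widehat{\mathcal C}^\times$.

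Suppose that $A'$ is any integer matrix that is similar to $A$ over every $\Z_\ell$, and hence over $\Q$. Choose $C_\ell\in\GL_v(\Z_\ell)$ and $C\in\GL_v(\Q)$ with $C_\ell A=A'C_\ell$ and $CA=A'C$. Put
\[
\gamma=(C^{-1}C_\ell)_\ell\in\widehat{\mathcal C}^\times,\qquad\delta=\nr(\gamma).
\]

\begin{lemma}\label{approx}
\begin{enumerate}
\item[(i)] If $\delta\in Z^\times\nr(\UU)$, then $A$ and $A'$ are similar over $\Z$. In particular, this holds if $Z=\Q^3$ and $\nr(\UU)=(\widehat\Z^\times)^3$.
\item[(ii)] If $A'$ is symmetric, then $z\delta^2\in\nr(\UU)$ for some totally positive $z\in Z^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $X\in\mathcal C^\times$ and $Y\in\UU$ with $\nr(X^{-1}\gamma Y^{-1})=1$. By strong approximation the open set $X^{-1}\gamma\UU$ meets $\mathcal C^\times$, so some $X_1\in\mathcal C^\times$ lies in $\gamma\UU$. Then $CX_1\in C_\ell\UU_\ell$ for all $\ell$. So $CX_1$ lies in $\GL_v(\Z)$, and it conjugates $A$ to $A'$. The last assertion holds because $\widehat\Q^\times=\Q^\times\widehat\Z^\times$.

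(ii) By symmetry, $C_\ell^TC_\ell\in\UU_\ell$ and $C^TC\in\mathcal C^\times$. Transposition preserves $\mathcal C$ and $\nr$, because the eigenspaces are mutually orthogonal. Since $C_\ell^TC_\ell=\gamma_\ell^T(C^TC)\gamma_\ell$, we can take $z=\nr(C^TC)$. This is totally positive because $C^TC$ is positive definite.
\end{proof}

\begin{lemma}\label{norms}
If $\Gamma$ is not a conference graph, then $Z=\Q^3$ and $\nr(\UU)=(\widehat\Z^\times)^3$. If $\Gamma$ is a conference graph, then $Z=\Q\times F$ and $\nr(\UU)=\widehat\Z^\times\times\widehat\OO^\times$.
\end{lemma}
\begin{proof}
Fix $\ell$, and suppose first that $f>g$. List the determinants in the order $k,\theta,\tau$. They are units for every element of $\UU_\ell$. Let $z\in\Z_\ell^\times$. As $\nr(zI)=(z,z^f,z^g)$, it suffices to obtain $(1,z,z)$ and $(1,z,1)$.

A connected graph with more than one vertex and with connected complement has an induced path $o_1o_2o_3o_4$ \cite{Seinsche}. The vectors $x=[o_2]-[o_1]$ and $y=[o_3]-[o_4]$ are orthogonal to $\allone$ and satisfy $\langle x,y\rangle=0$ and $\langle Ax,y\rangle=1$. Decomposing them into eigenvectors, we find that
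\[
T:=(A-\theta I)xy^T+xy^T(A-\tau I)=(\tau-\theta)(x_\tau y_\tau^T-x_\theta y_\theta^T).
\]
So the integer matrix $T$ commutes with $A$ and kills $\allone$. On the $\theta$- and $\tau$-eigenspaces it has rank one, with traces $\langle(A-\tau I)x,y\rangle=1$ and $\langle(A-\theta I)x,y\rangle=1$. Hence $I+(z-1)T\in\UU_\ell$ gives $(1,z,z)$.

Let $M_\theta$ be the lattice of $\theta$-eigenvectors in $\Z_\ell^v$. If it contains $x,y$ with $\langle x,y\rangle=1$, then $I+(z-1)xy^T$ gives $(1,z,1)$. Suppose that it does not. Then its image in $\F_\ell^v$ is self-orthogonal of dimension $f$. As $f>g$, this forces $f=g+1=v/2$. The image is now its own orthogonal complement, so it contains the images of $\allone$ and of a primitive $\tau$-eigenvector. Thus $\ell$ divides both $v$ and $\theta-\tau$.

On the other hand, $\tr A=0$ now gives $k-\tau=-f(\theta+\tau)$. We have $0<k-\tau<v$, since $k-\tau$ and $v-k+\tau$ are the Laplacian eigenvalues of the connected graphs $\Gamma$ and $\overline\Gamma$ on a vector orthogonal to $\allone$. So $k-\tau=f$ and $\theta+\tau=-1$. All eigenvalues of $S$ are then $\pm(\theta-\tau)$, and $\tr S^2=v(v-1)$ yields $(\theta-\tau)^2=v-1$. This is a contradiction.

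Now let $\Gamma$ be a conference graph. Elements of $\UU_\ell$ preserve $\Z_\ell\allone$ and $\mathfrak a(\Gamma)\otimes\Z_\ell$, which gives one inclusion. By the proof of Theorem~\ref{conf}, $\Z_\ell^v$ has an $A$-invariant direct decomposition with a summand that lies in $\allone^\perp$ and is isomorphic to $\OO_\ell$. Units acting on that summand give $\{1\}\times\OO_\ell^\times$, and scalar matrices supply the first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
The conditions in (i) and (ii) are necessary, since a similarity commutes with $J$ and, in (ii), restricts to an $F$-linear map taking $N$ onto $N'$.

Assume the condition in (i). Then $\det(A+bI)=\det(A'+bI)$ for all large $b$, so the graphs are cospectral and have the same parameters. Theorem~\ref{local} gives similarity over every $\Z_\ell$, and Lemmas~\ref{approx} and \ref{norms} give similarity over $\Z$.

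Next let $\Gamma$ and $\Gamma'$ be conference graphs with isomorphic critical groups. By Theorem~\ref{conf}, $A$ and $A'$ are similar over every $\Z_\ell$. Let $\delta_F\in\widehat F^\times$ be the second component of $\delta$. The completion of $C^{-1}N'$ at $\ell$ is $\gamma_\ell(N\otimes\Z_\ell)$. So the quotient of the two Steinitz classes is the image of $\delta_F$ in
\[
\Pic(\OO)=\widehat F^\times/F^\times\widehat\OO^\times.
\]
If this image is trivial, then $\delta\in Z^\times\nr(\UU)$ by Lemma~\ref{norms}, and (ii) follows from Lemma~\ref{approx}(i).

For (iii), let $\Pic^+(\OO)$ be the narrow class group, in which $F^\times$ is replaced by its totally positive part. By Lemma~\ref{approx}(ii), the class of $\delta_F$ in $\Pic^+(\OO)$ has order at most $2$. Let $w_0$ be the number of prime divisors of $\Delta$, so that $w_0\le w$. If $\Delta$ is not a square, then, as $\Delta\equiv1\pmod4$, Gauss's genus theory \cite[Ch.~14]{Cassels} says that $\Pic^+(\OO)$ has $2^{w_0-1}$ elements of order at most $2$. If $\Delta=n^2$, then $\OO=\{(y,z)\in\Z^2\mid y\equiv z\bmod n\}$. Hence $\Pic^+(\OO)=(\Z/n\Z)^\times$, and $\Pic(\OO)$ is its quotient by $\pm1$. Since $n$ is odd, the elements of order at most $2$ have $\max(1,2^{w_0-1})$ images in this quotient. In both cases (iii) follows from (ii).
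\end{proof}

\section{The integral normal form of $P^*(q)$}
Let $q=p^{2t}$ with $p\equiv3\pmod4$, and put $r=\frac{q-1}4$ and $\kappa=\frac{p+1}4$. Let $m_j$ be the multiplicity of $p^j$ as a $p$-elementary divisor of the Laplacian of $P^*(q)$. We first compute these numbers.

For $i\not\equiv0\pmod{q-1}$, let $s(i)$ be the sum of the base $p$ digits of the least positive residue of $i$. Let $\mathcal I$ be the set of the $q-5$ residues modulo $q-1$ that are not divisible by $r$. For $i\in\mathcal I$ define $d(i)=(d_0,d_1,d_2,d_3)$ by
\[
d_n=\frac{s(i+nr)-s(i+(n+1)r)}{p-1}.
\]
Subscripts $n$ are read modulo $4$. Since $s(r)=s(3r)=t(p-1)$, the carry numbers in Sin's theorem are the numbers $t\pm d_n$, and that theorem takes the following form.

\begin{theorem}[{\cite[Theorem~4.5]{Sin}}]\label{sin}
The nonzero $p$-elementary divisors of the Laplacian of $P^*(q)$ are $1,1,p^t,p^t$, together with four powers of $p$ for each $i$ with $1\le i<r$. The four exponents form whichever of the lists $(t\pm d_0,\,t\pm d_2)$ and $(t\pm d_1,\,t\pm d_3)$ contains the smallest entry.
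\end{theorem}

Let $w_0,\dots,w_3$ be indeterminates. Put $w^d=\prod_n w_n^{d_n}$ and $\Pi=(\sum_nw_n)(\sum_nw_n^{-1})$.

\begin{lemma}\label{transfer}
Let $\zeta_\pm$ be the roots of $\zeta^2-(\kappa^2\Pi-2p)\zeta+p^2$. Then
\[
\sum_{i\in\mathcal I}w^{d(i)}=2+\zeta_+^t+\zeta_-^t-\sum_{n=0}^3\bigl((w_n/w_{n+1})^t+(w_{n+1}/w_n)^t\bigr).
\]
\end{lemma}
\begin{proof}
Consider the sequences $(b_j,y_j)$, indexed by $j\in\Z/2t\Z$, of integers with $0\le b_j\le p-1$, $0\le y_j\le3$ and
\begin{equation}\label{carry}
0\le c_j:=4b_j+y_{j+1}-py_j\le p-1.
\end{equation}
Define the \emph{state} $\sigma_j$ to be $3-y_j$ for even $j$ and $y_j$ for odd $j$. Give the sequence the weight $\prod_{j\text{ even}}w_{\sigma_j}\prod_{j\text{ odd}}w_{\sigma_j}^{-1}$.

Fix the digits $b_j$, and put $x_j=\sum_{h\ge0}b_{j+h}p^{-h-1}$. Then $x_0=i/(q-1)$, where each $i$ with $0\le i\le q-1$ occurs for one choice of digits, and $x_j\equiv p^jx_0\pmod 1$. We have
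\[
p(4x_j-y_j)=c_j+(4x_{j+1}-y_{j+1}),
\]
so (\ref{carry}) implies $4x_j-y_j=\sum_{h\geq 0}c_{j+h}p^{-h-1}\in[0,1]$.

If $r\nmid i$, no $4x_j$ is an integer. So $y_j=\lfloor4x_j\rfloor$ is forced, and this choice satisfies (\ref{carry}). In this case $s(i)=(p-1)\sum_jx_j$, and adding $r$ to $i$ adds $(-1)^j/4$ to $x_j$ modulo $1$. An even $j$ therefore contributes $\frac34$ to $d_n$ if $\sigma_j=n$, and $-\frac14$ otherwise. An odd $j$ contributes $-\frac34$ if $\sigma_j=n$, and $\frac14$ otherwise. So the weight is $w^{d(i)}$.

If $r\mid i$, the numbers $4x_j-y_j$ are all $0$ or all $1$. The first case occurs for $i=0,r,2r,3r$, and the second for $i=r,2r,3r,4r$. These eight sequences have period $2$, and $(\sigma_0,\sigma_1)$ is, respectively,
\[
(3,0),\ (2,3),\ (1,2),\ (0,1),\qquad(3,2),\ (2,1),\ (1,0),\ (0,3).
\]
Their weights are the terms subtracted in the statement.

It remains to find the total weight. Given $y_j$ and $y_{j+1}$, the choices of $b_j$ correspond to the integers in $[py_j,py_j+p-1]$ that are congruent to $y_{j+1}$ modulo $4$. There are $\kappa-1$ of them if $y_j+y_{j+1}=3$, that is, if $\sigma_j=\sigma_{j+1}$, and $\kappa$ otherwise. So the total weight is $\tr Y^t$, where $D=\diag(w_0,\dots,w_3)$ and $Y$ is the $4\times4$ matrix
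\[
Y=(\kappa J-I)D(\kappa J-I)D^{-1}.
\]
Now $Y-I$ has rank at most $2$, $\det Y=p^2$, and $\tr Y=\kappa^2\Pi-2p+2$. Hence the eigenvalues of $Y$ are $1,1,\zeta_+,\zeta_-$.
\end{proof}

For $d\in\Z^4$ and $n\geq 0$ define
\begin{gather*}
\omega(d)=\max(d_0,-d_1,d_2,-d_3),\qquad \Theta(d)=\tfrac12\bigl(x^{\omega(d)}+x^{-\omega(d)}\bigr),\\
\Phi_n(x)=\sum_{\mathbf a,\mathbf b}\binom n{\mathbf a}\binom n{\mathbf b}\,\Theta(\mathbf a-\mathbf b).
\end{gather*}
Here $\mathbf a$ and $\mathbf b$ run over the $4$-tuples of nonnegative integers with sum $n$, and the coefficients are multinomial. The Laurent polynomials $\Phi_n$ do not depend on $p$ or $t$.

\begin{theorem}\label{mult}
The multiplicities $m_j$ for $P^*(p^{2t})$ are given by
\[
G_t(x):=\sum_{j=0}^{2t}m_jx^{j-t}
=-2x^t+\sum_{n=0}^t\frac{2t}{t+n}\binom{t+n}{2n}(-p)^{t-n}\kappa^{2n}\,\Phi_n(x).
\]
\end{theorem}
\begin{proof}
The pairs $\{d_0,d_2\}$ and $\{-d_1,-d_3\}$ have the same sum. So one of them consists of the largest and the smallest of the four numbers, and this pair gives the list selected in Theorem~\ref{sin}. The largest number is $\omega(d(i))=\omega(d(i+2r))$, and the smallest is $-\omega(d(i+r))=-\omega(d(i+3r))$. Therefore
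\begin{equation}\label{Gt}
G_t(x)=2x^{-t}+2+\sum_{i\in\mathcal I}\Theta(d(i)).
\end{equation}
We can write $\zeta_\pm=\eta_\pm^2$ with $\eta_+\eta_-=p$ and $(\eta_++\eta_-)^2=\kappa^2\Pi$. Waring's formula for $\eta_+^{2t}+\eta_-^{2t}$ gives
\[
\zeta_+^t+\zeta_-^t=\sum_{n=0}^t\frac{2t}{t+n}\binom{t+n}{2n}(-p)^{t-n}\kappa^{2n}\Pi^n.
\]
Apply the linear map $w^d\mapsto\Theta(d)$ to Lemma~\ref{transfer}. It sends $\Pi^n$ to $\Phi_n(x)$. Four of the eight subtracted terms have $\omega=t$ and four have $\omega=0$, so their sum goes to $2x^t+2x^{-t}+4$. Substituting in (\ref{Gt}) gives the result.
\end{proof}

We can now give the normal form. Let $\theta=\frac{p^t-1}2$ and $\tau=-\frac{p^t+1}2$.

\begin{theorem}\label{normalform}
For every $q=p^{2t}$, the adjacency matrix of $P^*(q)$ is similar over $\Z$ to
\[
\begin{bmatrix}0&2r&0\\1&r-1&r\\0&r&r\end{bmatrix}\oplus\bigoplus_{j=0}^tT_j^{\oplus n_j},
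\qquad T_j=\begin{bmatrix}\theta&p^j\\0&\tau\end{bmatrix},
\]
where $n_j=m_{2t-j}$ for $j<t$, $n_t=m_t/2$, and the $m_j$ are given by Theorem~\ref{mult}. The same holds for every conference graph of order $q$, with its own multiplicities $m_j$.
\end{theorem}
\begin{proof}
The first block is the matrix $B$ of (\ref{blocks}). The matrix $2T_j+I$ has trace $0$ and square $qI$, and the greatest common divisor of its entries is $p^j$. By Lemma~\ref{quadratic} it is similar to $D_j$ over $\Z_p$. So Theorem~\ref{conf}(ii) gives the asserted similarity over $\Z_p$.

Let $\ell\ne p$. Then $T_j$ is diagonalizable over $\Z_\ell$, since $\theta-\tau$ is a unit. The eigenprojections of $A$ are $\Z_\ell$-combinations of $I$, $A$ and $J$. They therefore preserve both $\Z_\ell^q$ and the span of $[o]$, $A[o]$ and $\allone$, so $A$ and $B$ are diagonalizable over $\Z_\ell$ too. As the spectra agree, we have similarity over $\Z_\ell$.

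By Theorem~\ref{conf}(iii), $\Delta=1$ and $\OO=\Z\times\Z$. So $\nr(\UU)=(\widehat\Z^\times)^3$ by Lemma~\ref{norms}, and Lemma~\ref{approx}(i) completes the proof.
\end{proof}

By (\ref{srg}), this similarity carries $J$ to $J_0\oplus0$, where $J_0$ is the $3\times3$ matrix with all rows equal to $(1,2r,2r)$. This gives the following.

\begin{corollary}
Let $a,b,c\in\Z$ with $(a,b)\ne(0,0)$. Put $g_j=\gcd(a\theta+b,ap^j)$ and $g_j'=(a\theta+b)(a\tau+b)/g_j$. The cokernel of the matrix $aA+bI+cJ$ of $P^*(q)$ is the direct sum of the cokernel of $aB+bI+cJ_0$ and
\[
\bigoplus_{j=0}^t(\Z/g_j\Z\oplus\Z/g_j'\Z)^{n_j}.
\]
\end{corollary}

\begin{example}\label{t2}
We have $\Phi_0=1$, $\Phi_1=4(x+x^{-1})+8$ and
\[
\Phi_2=16(x^2+x^{-2})+68(x+x^{-1})+88.
\]
So for $q=p^4$,
\[
m_0=m_4+2=16\kappa^4,\quad m_1=m_3=68\kappa^4-16p\kappa^2,\quad m_2=88\kappa^4-32p\kappa^2+2p^2.
\]
For $q=81$ this gives $(m_1,m_2,m_3,m_4)=(20,10,20,14)$, in agreement with \cite{Sin}. The normal form is $B\oplus T_0^{\oplus14}\oplus T_1^{\oplus20}\oplus T_2^{\oplus5}$.
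\end{example}

The next corollary recovers the similarity theorem of Sin and Nebe and shows that it holds for no other $q$.

\begin{corollary}
The adjacency matrices of $P^*(p^{2t})$ and $\Paley(p^{2t})$ are similar over $\Z$ if and only if $t=1$.
\end{corollary}
\begin{proof}
By \cite[Theorem~4.1]{CSX}, the Paley graph has $m_0=4^t\kappa^{2t}$, and for $t=2$ it has $m_1=64\kappa^4-16p\kappa^2$. The Peisert graph has $m_0=2(3^t-1)\kappa^{2t}$ by \cite[Theorem~3.4]{WQWX}. For $t=1$ the values of $m_0$ agree, and Corollary~\ref{primepower} applies. For $t\ge3$ they differ. For $t=2$ the values of $m_1$ differ, by Example~\ref{t2}.
\end{proof}

For the Paley graphs, the transfer matrix of \cite{CSX} makes the analogue of $\sum_tG_t(x)z^t$ a rational function. We show that nothing of this kind is possible for the Peisert graphs. The method, which is to exhibit a transcendental constant in the asymptotics, is standard (see \cite{Flajolet}).

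\begin{corollary}\label{transc}
For each prime $p\equiv3\pmod4$, the series $\sum_{t\ge1}G_t(x)z^t$ is not algebraic over $\Q(x,z)$.
\end{corollary}
\begin{proof}
Choose $i\in\mathcal I$ uniformly at random and let $t\to\infty$. In Lemma~\ref{transfer} put $w_n=\exp(\xi_n/\sqrt t)$ with $\xi_n$ real, and let $H=\sum_{m<n}(\xi_m-\xi_n)^2$. Then $\Pi=16+H/t+O(t^{-2})$, so
\[
\zeta_+=p^2\Bigl(1+\frac{\kappa^2H}{(p^2-1)t}+O(t^{-2})\Bigr),\qquad\zeta_-=1+O(t^{-1}).
\]
The subtracted terms are $\exp(O(\sqrt t))$. Hence the moment generating function of $d(i)/\sqrt t$ converges everywhere to $\exp(\kappa^2H/(p^2-1))$.

Put $X_1=d_0+d_2$, $X_2=d_0+d_1$ and $X_3=d_1+d_2$. For the linear form $\sum_j s_jX_j$ we have $H=4\sum_j s_j^2$. So the $X_j/\sqrt t$ converge jointly, with bounded exponential moments, to independent centred normal variables of variance $\frac{p+1}{2(p-1)}$. Since $\sum_nd_n=0$, we have $2\omega(d)=X_1+|X_2|+|X_3|$. Now (\ref{Gt}) gives
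\[
V_t:=\sum_j(j-t)^2m_j\sim c\,tp^{2t},\qquad c=\frac{p+1}{8(p-1)}\Bigl(3+\frac4\pi\Bigr).
\]

Suppose that the series were algebraic. Applying $(x\,\partial/\partial x)^2$ and then setting $x=1$ preserves algebraicity, so $y(z)=(1-p^2z)^2\sum_tV_tz^t$ would be algebraic over $\Q(z)$. Take a relation $\Psi(z,y(z))=0$, where $\Psi$ is a rational polynomial not divisible by $1-p^2z$. As $z$ increases to $p^{-2}$ we have $y(z)\to c$. So $c$ is a root of the nonzero rational polynomial $\Psi(p^{-2},\cdot)$, which contradicts the transcendence of $\pi$.
\end{proof}

\begin{remark}
We have not been able to decide whether two conference graphs of the same order can have isomorphic critical groups but different Steinitz classes. By Theorem~\ref{global}(iii), the smallest orders at which this could happen are $65$ and $85$. Conference graphs of these orders were constructed in \cite{Gritsenko} and \cite{Verma}.
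\end{remark}

\end{document}
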